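# Instantons, simple closed curves and discreteness of the mapping class group action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mapping class group of a closed surface acts discretely, in the uniform topology, on the character variety of every non-abelian compact connected Lie group. The corresponding statement fails for free groups of rank at least three, and for relative character varieties with boundary holonomy near $-1$.

## 1 Introduction

The mapping class group of a surface acts on the compact space of conjugacy classes of $\mathrm{SU}(2)$ representations of its fundamental group. For a closed surface, this action is ergodic [Go97] and has finite kernel. These properties leave open whether a sequence of non-trivial transformations in the action can converge uniformly to the identity. There is a plausible source of such sequences, because free groups contain non-trivial words whose values on $\mathrm{SU}(2)$ are all arbitrarily close to $1$ [Th13]. We show that such sequences exist in two closely related settings, and that instanton Floer homology rules them out for closed surfaces.

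### Main Results

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge 2$ with at most one boundary component. For a compact Lie group $G$, put
$$X(\Sigma,G)=\mathrm{Hom}(\pi_1(\Sigma),G)/G .$$
A closed curve $\gamma$ defines a function $t_\gamma([\rho])=\operatorname{tr}\rho(\gamma)$ on $X(\Sigma,\mathrm{SU}(2))$ with values in $[-2,2]$. Distinct simple closed curves turn out to have trace functions as far apart as this range allows.

**Theorem 1.** *Let $\alpha$ and $\beta$ be non-isotopic essential simple closed curves on $\Sigma$. There is a representation $\rho:\pi_1(\Sigma)\to \mathrm{SU}(2)$ which sends one of them to $1$ and the other to $-1$. In particular,*
$$\max|t_\alpha-t_\beta|=4 .$$
*If both curves are non-separating, there is also a representation with $\rho(\alpha)=1$ and with $\rho(\beta)$ in any prescribed conjugacy class.*

Our main result concerns the action of $\mathrm{Mod}(\Sigma)$ given by $\phi\cdot\rho=\rho\circ\phi_*^{-1}$.

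**Theorem 2.** *Let $G$ be a non-abelian compact connected Lie group. There is a neighborhood $U$ of the identity in $\mathrm{Homeo}(X(\Sigma,G))$ such that every mapping class acting by an element of $U$ is central. In particular, the image of $\mathrm{Mod}(\Sigma)$ in $\mathrm{Homeo}(X(\Sigma,G))$ is discrete.*

Theorems 1 and 2 are proved in Section 3. The center of the mapping class group of a closed surface is trivial for $g\ge3$ and has order two for $g=2$. This gives the following finiteness statement.

**Corollary 1.** *Suppose $\Sigma$ is closed, and fix a metric inducing the topology of $X(\Sigma,G)$. For each $L$, only finitely many mapping classes act by $L$-bi-Lipschitz maps. In particular, no infinite subgroup of $\mathrm{Mod}(\Sigma)$ preserves such a metric.*

*Proof.* Suppose $\phi_1,\phi_2,\dots$ are distinct and act by $L$-bi-Lipschitz maps. By the Arzelà–Ascoli theorem, we may assume that these maps converge uniformly. Then $\phi_m^{-1}\phi_n$ acts by an element of $U$ for all large $m$ and $n$. This is impossible because the center is finite. ∎

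The next two theorems, proved in Section 4, show that discreteness is not a formal property of such actions. The first replaces the surface group with a free group $F_n$.

**Theorem 3.** *Let $n\geq3$ and let $G$ be a non-abelian compact connected Lie group. There are automorphisms of $F_n$ which act non-trivially on $G^n/G$ and whose actions on $G^n$ converge to the identity in the $C^\infty$ topology.*

Now suppose $\Sigma$ has one boundary component. For $0<\theta<\pi$, let $X_\theta\subset X(\Sigma,\mathrm{SU}(2))$ be the subspace on which the boundary curve has trace $2\cos\theta$. The action on the whole character variety is discrete by Theorem 2, but its restrictions to these subspaces need not be.

**Theorem 4.** *There is $\theta_0<\pi$ such that, for all but countably many $\theta\in(\theta_0,\pi)$, the image of $\mathrm{Mod}(\Sigma)$ in $\mathrm{Homeo}(X_\theta)$ is not discrete.*

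The final result, proved in Section 5, shows that the nearly trivial words behind Theorems 3 and 4 cannot be drawn as simple curves on a handlebody.

**Theorem 5.** *If a non-trivial element $w\in F_n$ is represented by a simple closed curve on the boundary of an orientable handlebody of genus $n$, then the word map $w:\mathrm{SU}(2)^n\to\mathrm{SU}(2)$ is surjective.*

Charles and Marché proved that the trace functions of multicurves are linearly independent [CM12]. This shows that $t_\alpha\neq t_\beta$, but it gives no lower bound on their distance that is uniform in the curves. The work closest to Theorem 1 is that of Daemi and Scaduto [DS25, DS26], following Smith's genus two result [Sm12]. They study the odd and traceless character varieties, proving faithfulness up to symplectic isotopy and non-displaceability of Lagrangians associated to curves. We use the same mechanism: attach 2-handles on the two sides of a surface and apply the non-vanishing theorem of Kronheimer and Mrowka [KM10]. That theorem is our only gauge theoretic input, and the deduction from it is short.

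Theorem 3 is a direct application of Thom's almost laws [Th13]. Theorem 4 combines these words with Ghys' method of iterated commutators [Gh93]. Rebelo and Roeder used that method to establish local non-discreteness for character varieties of the four-holed sphere [RR24].

We have not found the discreteness question posed in print. We settle it for the uniform topology on $X(\Sigma,G)$. We do not decide discreteness for the weaker topology of convergence in measure, nor do we determine all $\theta$ for which the action on $X_\theta$ is discrete.

**Notations.** A simple closed curve is *essential* if it neither bounds a disc nor is parallel to the boundary. Isotopy classes of curves are unoriented. Mapping classes fix the boundary pointwise, and homeomorphism groups carry the uniform topology. We write $[a,b]=aba^{-1}b^{-1}$, and identify $e^{i\theta}$ with $\operatorname{diag}(e^{i\theta},e^{-i\theta})\in\mathrm{SU}(2)$.

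## 2 Flat bundles on 3-manifolds

### 2.1 Prescribing the Stiefel–Whitney class

We use the following result.

**Theorem 2.1** ([KM10, Theorem 7.21]). *Let $Y$ be a closed connected oriented irreducible 3-manifold. Let $E$ be an $\mathrm{SO}(3)$-bundle such that $w_2(E)$ evaluates non-trivially on a connected oriented surface in $Y$. Then the instanton Floer homology of $(Y,E)$ is non-zero. In particular, $E$ admits a flat connection.*

The next proposition is a routine extension, which we prove in the form needed below. Compare [DS25, Proposition 2.1].

**Proposition 2.2.** *Let $M$ be a compact connected oriented 3-manifold. Suppose $w\in H^2(M;\mathbb Z/2)$ vanishes on the image of $\pi_2(M)$. Then there is a representation $\pi_1(M)\to\mathrm{SO}(3)$ whose second Stiefel–Whitney class is $w$.*

*Proof.* First suppose $M$ is closed and irreducible. Every class in $H^2(M;\mathbb Z/2)$ lifts to an integral class, because $H^3(M;\mathbb Z)$ is torsion free. Thus $w$ is the second Stiefel–Whitney class of an $\mathrm{SO}(3)$-bundle. If $w$ is non-zero on $H_2(M;\mathbb Z)$, it is non-zero on some connected oriented surface, and Theorem 2.1 applies.

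Otherwise $w$ belongs to $\mathrm{Ext}(H_1(M;\mathbb Z),\mathbb Z/2)$, so it is the reduction of a torsion class in $H^2(M;\mathbb Z)$. That class is the Euler class of a flat $\mathrm{SO}(2)$-bundle. Adding a trivial real line gives the required representation.

Next suppose $M$ is closed, with prime summands $M_1,\dots,M_k$. The collapse map $M\to\bigvee_i M_i$ induces isomorphisms on $\pi_1$ and on $H^2(\,\cdot\,;\mathbb Z/2)$. Let $w_i$ be the component of $w$ on $M_i$. If $M_i=S^1\times S^2$, the hypothesis gives $w_i=0$, and we use the trivial representation. Every other summand is irreducible, so the first case applies to it. These representations combine to give the desired representation of the free product.

Finally, suppose $M$ has boundary. Let $r:DM\to M$ be the folding map from its double. The class $r^*w$ vanishes on $\pi_2(DM)$, so the closed case applies. Restrict the resulting representation to one copy of $M$. ∎

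### 2.2 Prescribing signs of relators

Let $\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ be a presentation, and let $P$ be the associated 2-complex. For $s=(s_1,\dots,s_m)\in(\mathbb Z/2)^m$, let $w_s\in H^2(P;\mathbb Z/2)$ be the class of the cellular cocycle with value $s_j$ on the $j$-th 2-cell.

**Corollary 2.3.** *Suppose $P$ is homotopy equivalent to a compact oriented 3-manifold and $w_s$ vanishes on the image of $\pi_2(P)$. Then there is a homomorphism $\rho:F_n\to\mathrm{SU}(2)$ with $\rho(r_j)=(-1)^{s_j}$ for every $j$.*

*Proof.* Take an $\mathrm{SO}(3)$ representation with second Stiefel–Whitney class $w_s$, and lift the images of the generators to $\mathrm{SU}(2)$. Each relator then evaluates to $\pm1$, and these signs form a cellular cocycle representing $w_s$. This cocycle differs from $s$ by the coboundary of a 1-cochain. Change the signs of the lifts according to that cochain. ∎

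## 3 Proof of the Main Theorem

### 3.1 The 3-manifold of a pair of curves

In this subsection $\Sigma$ is closed. For an essential simple closed curve $\alpha$, let $C_\alpha$ be the compression body obtained from $\Sigma\times[0,1]$ by attaching a 2-handle along $\alpha\times\{1\}$. Its outer boundary is $\Sigma\times\{0\}$. Since $g\ge2$, its inner boundary has no spherical components. Gluing along outer boundaries gives a compact oriented 3-manifold
$$M(\alpha,\beta)=C_\alpha\cup_\Sigma -C_\beta$$
with Heegaard surface $\Sigma$.

We need two standard facts.

1. If $M(\alpha,\beta)$ is reducible, some essential simple closed curve on $\Sigma$ bounds discs in both compression bodies. This is Haken's lemma [CG87, Lemma 1.1].
2. If $\alpha$ is separating, it is the only essential simple closed curve on $\Sigma$ that bounds a disc in $C_\alpha$. If $\alpha$ is non-separating, the curves with this property are $\alpha$ and the boundaries of one-holed tori containing $\alpha$ [BV17, §2].

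**Lemma 3.1.** *If $\alpha$ and $\beta$ are not isotopic and $[\alpha]=\pm[\beta]$ in $H_1(\Sigma;\mathbb Z)$, then $M(\alpha,\beta)$ is irreducible.*

*Proof.* Suppose otherwise, and let $\delta$ be an essential curve bounding discs in both compression bodies. If $\alpha$ and $\beta$ are separating, both are isotopic to $\delta$, a contradiction. The same contradiction arises if $\alpha$, $\beta$ and $\delta$ are all non-separating.

It remains to consider the case in which $\alpha$ and $\beta$ are non-separating and $\delta$ is separating. After isotopy, each of $\alpha$ and $\beta$ lies in a one-holed torus bounded by $\delta$. The first homology groups of the two sides of $\delta$ have trivial intersection in $H_1(\Sigma;\mathbb Z)$, so the two curves lie in the same one-holed torus. Non-separating curves in a one-holed torus which are homologous up to sign are isotopic. This is again a contradiction. ∎

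### 3.2 Proof of Theorem 1

If $\Sigma$ has boundary, glue a one-holed torus to it. The curves remain essential and non-isotopic [FM12, §3.6], and non-separating curves remain non-separating. Representations of the larger surface restrict to $\Sigma$. We may therefore assume that $\Sigma$ is closed.

The homology class of a simple closed curve is zero or primitive. There are two cases.

**Case 1: $[\alpha]\neq\pm[\beta]$.** Either the two classes are linearly independent, or exactly one is zero. In the latter situation, interchange the curves if necessary so that $[\alpha]=0$. There is then a homomorphism $\ell:H_1(\Sigma;\mathbb Z)\to\mathbb R$ with $\ell(\alpha)=0$ and $\ell(\beta)=\pi$. The representation $\rho=e^{i\ell}$ satisfies $\rho(\alpha)=1$ and $\rho(\beta)=-1$.

**Case 2: $[\alpha]=\pm[\beta]$.** The manifold $M(\alpha,\beta)$ is irreducible by Lemma 3.1, so its second homotopy group vanishes by the sphere theorem. It is homotopy equivalent to the complex of the presentation
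$$\Big\langle a_1,b_1,\dots,a_g,b_g\ \Big|\ \prod_{j=1}^g[a_j,b_j],\ \alpha,\ \beta\Big\rangle .$$
Apply Corollary 2.3 with $s=(0,0,1)$. The first relator maps to $1$, so the resulting homomorphism descends to $\pi_1(\Sigma)$. It sends $\alpha$ to $1$ and $\beta$ to $-1$.

This proves the first assertion. If both curves are non-separating, we obtained $\rho(\alpha)=1$ and $\rho(\beta)=-1$ without interchanging them. In that case,
$$\{\rho:\rho(\alpha)=1\}\cong \mathrm{SU}(2)\times\mathrm{Hom}(\pi_1(\Sigma_{g-1}),\mathrm{SU}(2)),$$
where $\Sigma_{g-1}$ is the closed surface of genus $g-1$. This space is connected; see [Go88] for $g\geq 3$, while for $g=2$ it suffices to note that commuting pairs lie in a circle subgroup. It contains the trivial representation, so $t_\beta$ takes both values $2$ and $-2$ on it. Hence $t_\beta$ takes every value in $[-2,2]$. ∎

### 3.3 Proof of Theorem 2

We first identify the center when $\Sigma$ has boundary. Let $\widehat\pi$ be the fundamental group of the closed surface obtained by capping $\Sigma$ with a disc. The capping sequence and the Dehn–Nielsen–Baer theorem [FM12] give an exact sequence
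$$1\longrightarrow\langle \tau_\partial\rangle\longrightarrow\mathrm{Mod}(\Sigma)\longrightarrow\mathrm{Aut}^+(\widehat\pi)\longrightarrow1, \tag{3.2}$$
where $\tau_\partial$ is the boundary twist. Since $\widehat\pi$ has trivial center, an automorphism commuting with all inner automorphisms is the identity. Thus the center of $\mathrm{Mod}(\Sigma)$ is $\langle\tau_\partial\rangle$. It acts trivially on $X(\Sigma,G)$, because $\tau_\partial$ induces an inner automorphism of $\pi_1(\Sigma)$. Consequently, whether or not $\Sigma$ is closed, the center has finite image in $\mathrm{Homeo}(X(\Sigma,G))$.

Choose a bi-invariant metric $d$ on $G$. Since $G$ is non-abelian, there is a homomorphism $\iota:\mathrm{SU}(2)\to G$ with kernel contained in $\{\pm1\}$. Put
$$\kappa=d\big(\iota(e^{i\pi/2}),1\big)>0 .$$
Each unoriented curve $\gamma$ defines a continuous function $f_\gamma([\sigma])=d(\sigma(\gamma),1)$ on $X(\Sigma,G)$.

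There is a finite set $\mathcal C$ of non-separating curves whose Dehn twists generate $\mathrm{Mod}(\Sigma)$ [FM12, Chapter 4]. Define
$$U=\Big\{h\in\mathrm{Homeo}(X(\Sigma,G)):\ \max|f_\gamma\circ h-f_\gamma|<\kappa\ \text{ for all }\gamma\in\mathcal C\Big\}.$$
This is an open neighborhood of the identity.

Suppose $\phi$ is not central. A mapping class fixing every curve in $\mathcal C$ commutes with all the generators, so there is $\gamma\in\mathcal C$ such that $\phi^{-1}(\gamma)$ is not isotopic to $\gamma$. By Theorem 1, there is an $\mathrm{SU}(2)$ representation $\rho$ with $\rho(\gamma)=1$ and with $\rho(\phi^{-1}(\gamma))$ conjugate to $e^{i\pi/2}$. For $\sigma=\iota\circ\rho$, we have
$$f_\gamma([\sigma])=0,\qquad f_\gamma(\phi\cdot[\sigma])=\kappa .$$
Thus $\phi$ does not act by an element of $U$. The image of $\mathrm{Mod}(\Sigma)$ meets $U$ in a finite set, and is therefore discrete. ∎

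## 4 Non-discrete actions

### 4.1 Almost laws

Thom proved that for every $m$ and every $\epsilon>0$ there is a non-trivial word $w\in F_2$ such that $\|w(A,B)-1\|<\epsilon$ for all $A,B\in\mathrm U(m)$ [Th13]. Here $\|\cdot\|$ is the operator norm. We need a version which holds on a fixed complex neighborhood.

**Lemma 4.1.** *There are an open neighborhood $\mathcal U$ of $\mathrm U(m)^2$ in $\mathrm{GL}_m(\mathbb C)^2$ and non-commuting pairs $u_k,v_k\in F_2$, for $k\geq0$, such that*
$$u_{k+1}=[u_k,v_k],\qquad v_{k+1}=[u_k,v_k^{-1}], \tag{4.2}$$
*and the word maps $u_k^{\pm1}$ and $v_k^{\pm1}$ converge to $1$ uniformly on $\mathcal U$.*

*Proof.* Let $u_0$ be a word given by Thom's theorem with $\epsilon=1/20$. Let $v_0$ be a conjugate of $u_0$ which does not commute with it. Such a conjugate exists because maximal cyclic subgroups of $F_2$ are malnormal. Choose $\mathcal U$ so that the word maps $u_0^{\pm1}$ and $v_0^{\pm1}$ are within $1/10$ of $1$ on $\mathcal U$.

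Define the remaining words by (4.2). Two non-commuting elements of a free group freely generate a subgroup, and $[x,y]$ and $[x,y^{-1}]$ do not commute in the free group on $x,y$. By induction, $u_k$ and $v_k$ do not commute.

If $A^{\pm1}$ and $B^{\pm1}$ are within $\epsilon\le1/10$ of $1$, then
$$\|[A,B]-1\|\le\|AB-BA\|\,\|A^{-1}\|\,\|B^{-1}\|\le2\epsilon^2(1+\epsilon)^2\le\tfrac{3}{10}\,\epsilon .$$
The same bound holds for the inverse $[B,A]$. Iterating gives the stated convergence. ∎

*Proof of Theorem 3.* Embed $G$ in $\mathrm U(m)$. Define an automorphism of $F_n$ by
$$x_3\longmapsto x_3\,u_k(x_1,x_2),$$
fixing the other generators. The word maps $u_k^{\pm1}$ are holomorphic and converge uniformly to $1$ on $\mathcal U$. By Cauchy's estimates, they converge with all derivatives on $G^2$. Hence the actions on $G^n$ converge smoothly to the identity.

Choose $A,B\in G$ which freely generate a subgroup. The point $(A,B,1,\dots,1)$ is sent to a point whose third coordinate is not $1$. These two points are not conjugate, so the action on $G^n/G$ is non-trivial. ∎

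### 4.2 Point pushing at central holonomy

For the rest of this section, $\Sigma$ has one boundary component. Its fundamental group $F$, based on the boundary, is free on $a_1,b_1,\dots,a_g,b_g$. The boundary represents $c=\prod_j[a_j,b_j]$, and $\mathrm{Mod}(\Sigma)$ acts on $F$ by automorphisms fixing $c$. Put
$$V=\mathrm{Hom}(F,\mathrm{SL}_2(\mathbb C))\subset\mathbb C^{8g},\qquad R=\mathrm{Hom}(F,\mathrm{SU}(2)),\qquad V_\theta=\{\rho\in V:\rho(c)=e^{i\theta}\}.$$
Mapping classes act holomorphically on $V$, preserving $R$ and each $V_\theta$. For $0<\theta<\pi$, the space $X_\theta$ is the quotient of $R\cap V_\theta$ by the diagonal circle.

Using (3.2), choose mapping classes which induce conjugation by $a_1$ and by $a_2$ on $\widehat\pi=F/\langle\!\langle c\rangle\!\rangle$. They define a homomorphism $\Phi:F_2\to\mathrm{Mod}(\Sigma)$. For $u\in F_2$, write $\bar u=u(a_1,a_2)$.

**Lemma 4.3.** *If $u\neq1$, then $\Phi(u)$ is not central. If $u\in[F_2,F_2]$ and $\rho\in V_\pi$, then*
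$$\Phi(u)\cdot\rho=\rho(\bar u)^{-1}\,\rho\,\rho(\bar u).$$

*Proof.* The elements $a_1,a_2$ freely generate a subgroup of $\widehat\pi$, as one sees by killing all the $b_j$. Thus for $u\ne1$, the class $\Phi(u)$ induces a non-trivial inner automorphism of $\widehat\pi$. It does not belong to the center $\langle\tau_\partial\rangle$.

Let $\widetilde\pi$ be the quotient of $F$ obtained by making $c$ central and imposing $c^2=1$. Every element of $V_\pi$ factors through $\widetilde\pi$. On this group,
$$\Phi(u)_*=e_u\circ\mathrm{Inn}(\bar u),$$
where $e_u$ is multiplication by a character $\widehat\pi\to\langle c\rangle$. Automorphisms of this last form commute with one another and with inner automorphisms. Hence $u\mapsto e_u$ is a homomorphism to an abelian group, and it vanishes on $[F_2,F_2]$. The formula follows. ∎

### 4.3 Commutator estimates

Apply Lemma 4.1 with $m=2$. The map $\rho\mapsto\rho(c)$ is a submersion at every irreducible representation. In particular, it is a submersion at every point of $R\cap V_\pi$. By compactness, we may choose $r>0$ and $\theta_1<\pi$ with the following property. If $\theta\in[\theta_1,\pi]$, $\rho\in V_\theta$ and $\operatorname{dist}(\rho,R)\le2r$, then this map is a submersion at $\rho$ and $(\rho(a_1),\rho(a_2))\in\mathcal U$.

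For $0<s\leq r$, put
$$Z_\theta(s)=\{z\in V_\theta:\operatorname{dist}(z,R)<s\}.$$
For a holomorphic automorphism $f$ of $V_\theta$, define
$$\|f\|_s=\sup_{z\in Z_\theta(s)}\max\big(|f(z)-z|,\ |f^{-1}(z)-z|\big).$$
The next lemma is Ghys' commutator estimate, with a constant that is uniform in $\theta$.

**Lemma 4.4.** *There is $C\geq4$ with the following property. Suppose $\theta\in[\theta_1,\pi]$ and $0<2\tau<s\le r$. If $f$ and $h$ are holomorphic automorphisms of $V_\theta$ with $\|f\|_s,\|h\|_s\le\epsilon\le\tau/C$, then*
$$\|[f,h]\|_{s-2\tau}\le \frac{2C\epsilon^2}{\tau}.$$

*Proof.* The implicit function theorem and compactness give $\varrho\in(0,r]$ such that the following holds for all $\theta\in[\theta_1,\pi]$ and $y\in Z_\theta(r)$. There is a holomorphic graph in $V_\theta$ over the ball of radius $\varrho$ in $T_yV_\theta$, with derivative of norm at most one. It contains every point of $V_\theta$ at distance less than $\varrho$ from $y$.

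Put $C=4r/\varrho$ and $\eta=\min(\tau/2,\varrho)$, so that $\eta\ge 2\tau/C$. If $y\in Z_\theta(s-\tau)$, the part of this graph over the ball of radius $\eta$ lies in $Z_\theta(s)$. Suppose $q:Z_\theta(s)\to\mathbb C^{8g}$ is holomorphic and $|q|\le\epsilon$. The Schwarz lemma gives
$$|q(y')-q(y)|\le\frac{C\epsilon}{\tau}\,|y'-y| \tag{4.5}$$
for every $y'\in V_\theta$ with $|y'-y|\le\tau/C$.

Now take $z\in Z_\theta(s-2\tau)$ and set $y=f^{-1}h^{-1}(z)$. Then $|y-z|\le2\epsilon<\tau$, so $y\in Z_\theta(s-\tau)$. With $\tilde f=f-\mathrm{id}$ and $\tilde h=h-\mathrm{id}$, we have
$$[f,h](z)-z=fh(y)-hf(y)=\big(\tilde f(h(y))-\tilde f(y)\big)-\big(\tilde h(f(y))-\tilde h(y)\big).$$
By (4.5), each of the last two terms has norm at most $C\epsilon^2/\tau$. The same argument applies to the inverse $[h,f]$. ∎

### 4.4 Proof of Theorem 4

Put $\epsilon_0=r/(64C)$, and consider the compact set
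$$\{z\in V_\pi:\operatorname{dist}(z,R)\le r\}.$$
For $k\ge1$, both $u_k$ and $v_k$ belong to $[F_2,F_2]$. By Lemmas 4.1 and 4.3, we can fix $k\geq 1$ so large that $\Phi(u_k)^{\pm1}$ and $\Phi(v_k)^{\pm1}$ move every point of this set by less than $\epsilon_0$. These are four fixed continuous maps of $V$. Compactness therefore gives $\theta_0\in[\theta_1,\pi)$ such that, for every $\theta\in(\theta_0,\pi)$, their restrictions to $V_\theta$ satisfy
$$\|\Phi(u_k)\|_r\le\epsilon_0,\qquad\|\Phi(v_k)\|_r\le\epsilon_0 .$$

Define
$$\tau_j=2^{-j}r/8,\qquad s_0=r,\qquad s_{j+1}=s_j-2\tau_j,\qquad\epsilon_j=4^{-j}\epsilon_0 .$$
Then $s_j>r/2$ and $\epsilon_j\le\tau_j/(8C)$, so $2C\epsilon_j^2/\tau_j\le\epsilon_{j+1}$. By (4.2), Lemma 4.4 and induction,
$$\|\Phi(u_{k+j})\|_{s_j}\le\epsilon_j,\qquad\|\Phi(v_{k+j})\|_{s_j}\le\epsilon_j .$$
Thus the mapping classes $\psi_j=\Phi(u_{k+j})$ converge uniformly to the identity on $R\cap V_\theta$, and hence on $X_\theta$.

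It remains to show that these transformations are non-trivial. By Lemma 4.3, $\psi_j$ is not central, so it moves some non-separating curve $\gamma_j$. Theorem 1 implies that
$$p_j=t_{\gamma_j}-t_{\psi_j^{-1}(\gamma_j)}$$
is a non-zero polynomial function on the connected $6g$-dimensional manifold $R$. Its zero set is semi-algebraic and has empty interior. It is therefore a finite union of connected semi-algebraic analytic submanifolds of dimension at most $6g-1$.

For $0<\theta<\pi$, the set
$$H_\theta=\{\rho\in R:\operatorname{tr}\rho(c)=2\cos\theta\}$$
is a non-empty smooth hypersurface. Indeed, every element of $\mathrm{SU}(2)$ is a commutator, and every representation in $H_\theta$ is irreducible.

If $\psi_j$ acts trivially on $X_\theta$, then $p_j$ vanishes on $H_\theta$. In that case, $H_\theta$ contains a non-empty open subset of one of the $(6g-1)$-dimensional submanifolds above. By analyticity, $\operatorname{tr}\rho(c)$ is identically $2\cos\theta$ on that submanifold. For each $j$, this can occur for only finitely many $\theta$.

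Outside a countable subset of $(\theta_0,\pi)$, every $\psi_j$ therefore acts non-trivially on $X_\theta$. Since these actions converge to the identity, the image of $\mathrm{Mod}(\Sigma)$ is not discrete. ∎

## 5 Extensions of the main theorem

The argument of Section 3 also applies when a 2-handle is attached to a handlebody.

*Proof of Theorem 5.* The image of a word map is connected, is invariant under conjugation and contains $1$. It suffices to show that it contains $-1$, since its traces then fill $[-2,2]$.

Attach a 2-handle to the handlebody along the curve representing $w$. The result is a compact oriented 3-manifold homotopy equivalent to the complex $P$ of the presentation
$$\langle x_1,\dots,x_n\mid w\rangle .$$
Write $w=z^q$, where $z$ is not a proper power. Let $e$ be the lift of the 2-cell to the universal cover. By Lyndon's identity theorem [Ly50], the $\mathbb Z[\pi_1(P)]$-module $\pi_2(P)$ is generated by $(1-z)e$ if $q>1$, and is zero if $q=1$. In either case, the Hurewicz map $\pi_2(P)\to H_2(P;\mathbb Z)$ vanishes. Corollary 2.3 now gives $\rho:F_n\to\mathrm{SU}(2)$ with $\rho(w)=-1$. ∎

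**Remark 5.1.** In Theorem 1, it is necessary to assume that both curves are simple. Let $\alpha=a_1$, and let $\beta_k=a_1\,u_k(a_1,a_2)$ with $u_k$ as in Lemma 4.1 and $k\ge1$. The functions $t_{\beta_k}$ converge uniformly to $t_\alpha$. They are all different from $t_\alpha$: take a representation which kills the $b_j$, sends $a_1$ to a dense-subgroup generator, and sends $(a_1,a_2)$ to a generic pair. Indeed, $a_1u_k(a_1,a_2)$ is not conjugate to $a_1^{\pm1}$ in $F_2$ for large $k$, and by Horowitz's theorem [Ho72] only these conjugates share the trace function of a primitive element.
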